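# A short proof that 1-acylindrical graphs of free groups are conjugacy separable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cotton-Barratt and Wilton proved that the fundamental group of a finite, 1-acylindrical graph of free groups with finitely generated edge groups is conjugacy separable. We give a short proof based on one explicit permutation action of a free group. Besides Bass–Serre theory, it uses only M. Hall's theorem and the conjugacy separability of virtually free groups. In particular, it does not assume Wise's theorem that these groups are residually finite.

## 1. Introduction

A group is *conjugacy separable* if any two elements that are conjugate in every finite quotient are conjugate. A graph of groups is *1-acylindrical* if no nontrivial element fixes two distinct adjacent edges of its Bass–Serre tree.

**Theorem** (Cotton-Barratt–Wilton [CW]). *The fundamental group of a finite, 1-acylindrical graph of free groups with finitely generated edge groups is conjugacy separable.*

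The vertex groups may have infinite rank.

### Previous proofs

I know of two proofs.

The original proof [CW] starts from the main technical result of Wise's paper [W1], which says that a finite-index subgroup splits with edge groups that are free factors of the vertex groups. For that subgroup it verifies a criterion of Wilton and Zalesskii [WZ1], which rests on the theory of profinite trees. The verification quotes three further theorems on free groups, concerning double cosets, conjugacy distinguished subgroups and intersections of profinite closures. A unique-roots argument then returns to the original group.

The second proof passes through more general theorems. In the finitely generated case the group is hyperbolic [BF]. It is virtually compact special by the work of Hsu, Haglund and Wise [HsW, HaW, W2]. Such groups are conjugacy separable by Minasyan [M, Corollary 9.11] in the torsion-free case, and by Minasyan and Zalesskii [MZ] in general.

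### What is new

The contribution of this paper is the proof. It uses no virtual cleanliness, profinite completions, hyperbolicity or cube complexes, and none of the three theorems on free groups just mentioned. A single boundedness estimate (the Lemma in §3) supplies both the quotients we need and the control of conjugacy in them.

Apart from elementary facts about free groups and Bass–Serre theory [LS, Se], we quote two classical results.

* **Hall's theorem** [H]. A finitely generated subgroup of a free group is an intersection of finite-index subgroups.
* **Dyer's theorem** [D1]. A finitely generated virtually free group is conjugacy separable.

Several ideas are borrowed. Mapping onto graphs of finite groups is the method of Baumslag [B] and Dyer [D2]; see [DHKT] for a recent use. Our action is a variant of Wise's canonical completion, and is close to Shepherd's "walker and imitator" description of it [Sh]. Using canonical completions and malnormality to match covers across an edge is the strategy of [W1, HaW]. Canonical completions have also been used to separate double cosets [Sh] and to prove malnormality in profinite completions [WZ2].

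Here the construction is carried out on the Cayley tree of the abstract edge group, and is pulled back to the vertex group by an arbitrary equivariant map. The two ends of each edge then match automatically.

### Notation

For a finitely generated group $A$, let $A(n)$ be the intersection of all subgroups of index at most $n$. This is a normal subgroup of finite index, it is preserved by isomorphisms, and it acts trivially on every $A$-orbit with at most $n$ points. If $B\le A$ is finitely generated, then $B(n)\le A(n)$.

We use Hall's theorem in this form: if $H\le F$ are finitely generated free groups and $g\in F\setminus H$, then $g\notin F(n)H$ for all large $n$.

## 2. Reduction to one vertex

A family $(H_i)_{i\in I}$ of subgroups of a group $F$ is *malnormal* if $H_i\cap gH_jg^{-1}=1$ unless $i=j$ and $g\in H_i$. A graph of groups is 1-acylindrical exactly when the edge groups at each vertex, indexed by the oriented edges leaving it, form a malnormal family. We use two elementary facts.

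* Malnormal families in the factors of a free product together form a malnormal family in the product.
* Let $G_0$ be a retract of $G$ and let $a,b\in G_0$. Then "$a$ and $b$ are conjugate" means the same in $G_0$ as in $G$, and so does "$a$ and $b$ are conjugate in every finite quotient".

Given a graph of groups as in the Theorem, let $F$ be the free product of its vertex groups. Let $I$ be its set of oriented edges, with reversal $i\mapsto\bar i$. Then $F$ is free, and the edge groups form a finite malnormal family $(H_i)_{i\in I}$ of finitely generated subgroups of $F$. They come with isomorphisms $\varphi_i\colon H_i\to H_{\bar i}$ satisfying $\varphi_{\bar i}=\varphi_i^{-1}$. The fundamental group is a retract of the multiple HNN extension

$$G=\langle\, F,\ t_i\ (i\in I)\mid t_{\bar i}=t_i^{-1},\ \ ht_i=t_i\varphi_i(h)\ \ (h\in H_i)\,\rangle . \tag{1}$$

The retraction kills the $t_i$ along a maximal tree [Se, I.5.1]. So it suffices to treat groups of the form (1).

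Any two elements of $G$, together with all the $H_i$, involve only finitely many basis elements of $F$. Killing the other basis elements is a retraction onto another group of the form (1). So **from now on $F$ has finite rank**.

Fix a basis of $F$, with word length $|\cdot|$. Fix bases of the $H_i$ that correspond under the $\varphi_i$, with word lengths $|\cdot|_i$.

Call a finite-index normal subgroup $L$ of $F$ *compatible* if $\varphi_i(L\cap H_i)=L\cap H_{\bar i}$ for all $i$. In that case $G$ maps onto the corresponding multiple HNN extension $G_L$ of the finite group $F/L$. The group $G_L$ is virtually free [Se, II.2.6].

**Proposition.** *Let $M$ be a finite-index normal subgroup of $F$. There is an integer $c\ge1$ such that, for every $n\ge c$, there is a compatible subgroup $L\le M$ with the following properties.*

**(a)** *$L\cap H_i\le H_i(n)$ for all $i$.*

*Moreover, suppose that $h\in H_i$, $k\in H_j$ and $x,y\in F$ satisfy*

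$$hx\equiv yk \pmod L,\qquad\text{where } j\ne i\ \text{ or }\ y\notin MH_i .$$

*Then:*

**(b)** *$h\in H_i(n)h'$ for some $h'\in H_i$ with $|h'|_i\le c\,(1+|x|+|y|)$;*

**(c)** *if $x=y$, then $h^{c!}\in L$.*

The essential point is that $c$ does not depend on $n$.

## 3. Proof of the Proposition

We may assume $I\ne\emptyset$. Permutations act on the right.

The idea is to let a walker in the Cayley tree of $F$ push a token around the Cayley tree of $H_i$. While the walker travels along $H_i$, the token follows it. While the walker travels along an unrelated coset $gH_j$, the token is confined to a bounded set.

### Step 1. Constants

Let $T$ be the Cayley tree of $F$, and let $T_i\subseteq T$ be the convex hull of $H_i$. As $H_i$ is finitely generated, the graph $H_i\backslash T_i$ is finite. Let $d$ bound the number of vertices of each of these graphs. Then:

$$\text{if } j\ne i \text{ or } g\notin H_i,\text{ then } T_i\cap gT_j \text{ has at most } d^2 \text{ vertices.}\tag{2}$$

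Otherwise two distinct vertices $u,v$ would lie in the same $H_i$-orbit and in the same $gH_jg^{-1}$-orbit. This would give $1\ne vu^{-1}\in H_i\cap gH_jg^{-1}$.

Let $\Gamma_i$ be the Cayley tree of $H_i$ in its own basis. Choose an $H_i$-equivariant map $p_i\colon T_i\to\Gamma_i$ with $p_i(1)=1$ that sends vertices to vertices and edges linearly to geodesics, possibly constant. Such a map exists because $H_i$ acts freely on $T_i$. It is a quasi-isometry because both actions are free and cocompact. So there is an integer $\ell\ge 1$ such that, for each $p_i$, images of edges have length at most $\ell$ and preimages of points have diameter at most $\ell$.

Next choose $m\ge2$ so large that $F(m)\le M$ and, for all $j\in I$ and $g\in F$:

$$\text{if } f\in F(m) \text{ and } \operatorname{dist}(gT_j,\,fgT_j)\le\ell,\text{ then } f\in gH_jg^{-1}. \tag{3}$$

This is possible by Hall's theorem. Indeed, by normality it suffices to treat $g=1$. The elements $f\in F$ with $\operatorname{dist}(T_j,fT_j)\le \ell$ form finitely many double cosets $H_jwH_j$. If $w\notin H_j$, then $w\notin F(m)H_j$ for large $m$, and then $F(m)$ misses $H_jwH_j$.

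Put $K_i=H_i(m)\le F(m)$. Choose a finite-index subgroup $J_i$ of $F$ with

$$J_i\le F(m),\qquad J_i\cap H_i=K_i .$$

By Hall's theorem for $K_i$, the subgroup $F(m')K_i$ will do for large $m'$.

In Steps 2 and 3 we fix $i$ and write $H,K,J,\Gamma,p$ for $H_i,K_i,J_i,\Gamma_i,p_i$.

### Step 2. Involutions

Since $m\ge2$, the normal subgroup $K$ of $H$ contains no basis element of $H$. Hence distinct $K$-translates of an edge $\varepsilon$ of $\Gamma$ are disjoint. Let $s_\varepsilon$ be the involution of the vertex set $H$ of $\Gamma$ that **swaps the two ends of every $K$-translate of $\varepsilon$** and fixes all other vertices. It commutes with left multiplication by $K$, and depends only on the $K$-orbit of $\varepsilon$.

For an edge path $\varepsilon_1,\dots,\varepsilon_r$ from $u$ to $v$ in $\Gamma$, put

$$\sigma(u,v)=s_{\varepsilon_1}\cdots s_{\varepsilon_r}.$$

Backtracks cancel, so this depends only on $u$ and $v$. It sends $u$ to $v$, and $\sigma(\kappa u,\kappa v)=\sigma(u,v)$ for $\kappa\in K$.

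Now label the oriented edges of $T$ by permutations of $H$. For each $f\in J$ and each oriented edge $(u,v)$ of $T_i$, give $(fu,fv)$ the label $\sigma(p(u),p(v))$. Give all remaining edges the label $1$. This is well defined: if $f\in J$ and $fT_i$ meets $T_i$, then $f\in J\cap H=K$ by (3). Reversing an edge inverts its label.

For $u,v\in F$, let $\lambda(u,v)$ be the product of the labels along a path from $u$ to $v$ in $T$. Then

$$\lambda(u,v)\lambda(v,w)=\lambda(u,w),\qquad \lambda(fu,fv)=\lambda(u,v)\quad (f\in J), \tag{4}$$

$$\lambda(u,v)=\sigma(u,v)\quad\text{for } u,v\in H, \tag{5}$$

$$\lambda(u,ux)\text{ moves each vertex of }\Gamma\text{ a distance at most }\ell|x|. \tag{6}$$

### Step 3. The key estimate

**Lemma.** *Suppose that $j\ne i$ or $g\notin JH$. Then for every $k\in H_j$, the permutation $\lambda(g,gk)$ moves each vertex of $\Gamma$ a distance at most $\ell d^2$.*

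*Proof.* Call the nonempty sets $p(T_i\cap fgT_j)$, for $f\in J$, *islands*. The hypothesis lets us apply (2) to $fg$, so each island is a subtree of $\Gamma$ of diameter at most $\ell d^2$. By (3), distinct trees $fgT_j$ are more than $\ell$ apart, so distinct islands are disjoint.

The group $K$ permutes the islands. Hence, if an edge $\varepsilon$ lies in an island, then $s_\varepsilon$ preserves the vertex set of every island and fixes every vertex outside the islands.

An edge of $gT_j$ with a nontrivial label is carried by some $f\in J$ into $T_i\cap fgT_j$. Its label is therefore a product of such involutions $s_\varepsilon$. The geodesic from $g$ to $gk$ lies in $gT_j$. So $\lambda(g,gk)$ also preserves every island and fixes all other vertices. ∎

### Step 4. The finite quotient

We restore the subscript $i$, also on $\sigma$ and $\lambda$. Choose $c\ge\max(m,\ell d^2)$ such that, for each $i$, it is at least $[F:J_i]$ times the number of vertices in a ball of radius $\ell d^2$ in $\Gamma_i$.

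Let $n\ge c$ and put $N_i=H_i(n)\le K_i$. All our permutations of $H_i$ commute with left multiplication by $N_i$. So by (4), $F$ acts on the finite set

$$X_i=(J_i\backslash F)\times(N_i\backslash H_i)\qquad\text{by}\qquad (J_ig,\ N_iz)\cdot x=\bigl(J_igx,\ N_i\,(z\lambda_i(g,gx))\bigr).$$

Let $L$ be the kernel of the action of $F$ on $X=\bigsqcup_i X_i$. It has finite index, and $L\le J_i\le M$.

Let $\Omega_i\subseteq X_i$ be the $H_i$-invariant set of pairs $(J_ig,N_iz)$ with $g\in H_i$, and let $o_i=(J_i,N_i)\in\Omega_i$. The Lemma and the choice of $c$ give, for every $j$:

$$\text{every } H_j\text{-orbit in } X\setminus\Omega_j \text{ has at most } c \text{ points.}\tag{7}$$

**Proof of (a) and of compatibility.** By (5), $o_ih=(J_ih,N_ih)$ for $h\in H_i$. So an element of $H_i$ that acts trivially on $\Omega_i$ lies in $N_i=H_i(n)$. By (7), it then acts trivially on all of $X$. Thus

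$$L\cap H_i=\ker\bigl(H_i\to\operatorname{Sym}(\Omega_i)\bigr)\le H_i(n).$$

By (5) and the equality $J_i\cap H_i=K_i$, the $H_i$-set $\Omega_i$ is isomorphic to $(K_i\backslash H_i)\times(N_i\backslash H_i)$ with the action

$$(K_ig,\ N_iz)\cdot h=\bigl(K_igh,\ N_i\,(z\sigma_i(g,gh))\bigr).$$

This description involves only the group $H_i$, its basis, and the integers $m$ and $n$. It does not involve the embedding of $H_i$ in $F$. Since $\varphi_i$ matches the bases, it carries the kernel for $i$ onto the kernel for $\bar i$. So $L$ is compatible.

**Proof of (b).** Compare the second coordinates in $o_ihx=o_iyk$. On the left we get $N_iz_1$ with $\operatorname{dist}(h,z_1)\le\ell|x|$, by (5) and (6). On the right we get $N_iz_2$ with $\operatorname{dist}(1,z_2)\le\ell|y|+\ell d^2$, by (6) and the Lemma. The Lemma applies because $J_iH_i\subseteq MH_i$.

Write $z_2=\nu z_1$ with $\nu\in N_i$. Then $h'=\nu h$ satisfies $|h'|_i\le \ell|x|+\ell|y|+\ell d^2\le c\,(1+|x|+|y|)$.

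**Proof of (c).** The sets $\Omega_iy$ and $\Omega_j$ are disjoint, for otherwise $j=i$ and $y\in H_iJ_iH_i\subseteq MH_i$. Since $hy\equiv yk \pmod L$, the element $y$ carries each $\langle h\rangle$-orbit in $\Omega_i$ to a $\langle k\rangle$-orbit outside $\Omega_j$. By (7), such an orbit has at most $c$ points. So does every $\langle h\rangle$-orbit outside $\Omega_i$, again by (7). Hence $h^{c!}$ acts trivially on $X$. ∎

## 4. Proof of the Theorem

Let $G$ be as in (1), and let $a,b\in G$ be conjugate in every finite quotient. By Dyer's theorem, they are conjugate in $G_L$ for every compatible $L$. We show that they are conjugate in $G$.

Write $\mathcal T_L$ for the Bass–Serre tree of $G_L$. It has a base vertex $v$ with stabilizer $F/L$. The edges $e_i$ from $v$ to $t_iv$, for $i\in I$, represent the distinct orbits of oriented edges. The stabilizer of $e_i$ is the image of $H_i$, and the reverse of $e_i$ is $t_ie_{\bar i}$.

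After conjugation, each of $a$ and $b$ either lies in $F$ or is a *cyclically reduced* word

$$t_{i_1}g_1\cdots t_{i_q}g_q\qquad(q\ge1,\ g_r\in F).$$

This means that $g_r\notin H_{i_{r+1}}$ whenever $i_{r+1}=\overline{i_r}$, with indices taken modulo $q$.

### Case 1: one of the elements is not in $F$

Say $a=t_{i_1}a_1\cdots t_{i_q}a_q$. Cyclic reducedness of $a$ and $b$ amounts to finitely many conditions of the form $g\notin H_j$. By Hall's theorem, there is a finite-index normal subgroup $M$ of $F$ with $g\notin MH_j$ in each of these cases. Let $c$ be given by the Proposition.

Let $n\ge c$, and let $L$ be given by the Proposition. A second application gives a compatible subgroup $L'\le L\cap F(n)$. Our words remain cyclically reduced in $G_{L'}$, and they are conjugate there.

We now apply Collins' lemma [LS, IV.2.5]. After a cyclic permutation, $b$ has the form $t_{i_1}b_1\cdots t_{i_q}b_q$, and there are $k_r\in H_{i_r}$ with

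$$\varphi_{i_r}(k_r)\,a_r\equiv b_r\,k_{r+1}\pmod{L'}\qquad(r\in\mathbb Z/q). \tag{8}$$

(This holds for any number of stable letters. A conjugator carries the oriented axis of $a$ in $\mathcal T_{L'}$ to that of $b$. After adjusting it by a power of $b$ and cyclically permuting $b$, it fixes $e_{i_1}$, so it is the image of some $k_1\in H_{i_1}$. Britton's lemma, applied to $k_1a=bk_1$, gives (8).)

By the choice of $M$, part (b) applies to each congruence in (8). The maps $\varphi_i$ preserve word length and carry $H_i(n)$ to $H_{\bar i}(n)$. So we may change each $k_r$ by an element of $H_{i_r}(n)$ to arrange that

$$|k_r|_{i_r}\le c\,(1+|a_r|+|b_r|).$$

Since every $H_i(n)$ lies in $F(n)$, the congruences (8) still hold modulo $F(n)$.

This bound is independent of $n$. Hence one cyclic permutation of $b$ and one tuple $(k_r)$ occur for infinitely many $n$. As $\bigcap_nF(n)=1$, the congruences (8) are equalities in $F$ for that choice. They give $k_1a=bk_1$ in $G$, as required.

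### Case 2: both elements lie in $F$

We may assume $a\neq1$. We first arrange that $a$ and $b$ lie in edge groups.

Suppose $a$ is not conjugate in $F$ into any $H_i$. Let $\langle w\rangle$ be the maximal cyclic subgroup of $F$ containing $a$; it is malnormal. It meets each $gH_ig^{-1}$ trivially, because $a$ commutes with the intersection, and a nontrivial intersection would force $a\in gH_ig^{-1}$ by malnormality.

Add a new free generator $z$ to $F$, and a new stable letter $t$ with $wt=tz$. The enlarged family, consisting of the $H_i$, $\langle w\rangle$ and $\langle z\rangle$, is malnormal. So the new group again has the form (1). It equals $G*\langle t\rangle$, which retracts onto $G$, so we may replace $G$ by it. Do the same for $b$ if necessary.

After conjugation we have $a\in H_i$ and $b\in H_j$. If $j=\bar i$, replace $b$ by its conjugate $\varphi_j(b)\in H_i$. So we may assume $j\ne\bar i$.

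Let $M$ be any compatible subgroup, and let $c$ be given by the Proposition. Choose $n\ge c$ with $a^{c!}\notin H_i(n)$, and take the corresponding $L\le M$. By (a), $a^{c!}\ne1$ in $G_L$.

*Claim. The natural map $\mathcal T_L\to\mathcal T_M$ sends all edges fixed by $a$ to a single unoriented edge.*

The fixed set of $a$ is a subtree, so it suffices to compare two fixed edges with a common origin. Write them as $ge_r$ and $gye_s$, with $g\in G_L$ and $y\in F$. Then $g^{-1}ag$ is the image of some $h\in H_r$, and also of $yky^{-1}$ for some $k\in H_s$. Thus $hy\equiv yk\pmod L$, while $h^{c!}\notin L$. By (c), $s=r$ and $y\in MH_r$. So the two edges have the same image in $\mathcal T_M$, which proves the claim.

Now write $a=gbg^{-1}$ in $G_L$. Then $a$ fixes both $e_i$ and $ge_j$. By the claim, the image of $ge_j$ in $\mathcal T_M$ is $e_i$ or its reverse, and the reverse is excluded because $j\neq\bar i$. So the image of $g$ in $G_M$ fixes the base vertex, that is, it lies in $F/M$. Therefore $a$ and $b$ are conjugate in $F/M$.

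By the Proposition, every finite-index normal subgroup of $F$ contains a compatible one. Hence $a$ and $b$ are conjugate in every finite quotient of $F$. By Dyer's theorem they are conjugate in $F$. This completes the proof of the Theorem. ∎
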